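\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the simplicial groupoid-cover correspondence using atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

ABSTRACT. Wang proved in [``Extending Hrushovski's groupoid-cover correspondence using simplicial groupoids,'' \textit{Annals of Pure and Applied Logic}, 2021] that suitable 1-analysable covers and definable simplicial groupoids, with isomorphisms as arrows, form equivalent categories. A short, self-contained proof is given here. Its main steps are a countable direct limit and a back-and-forth argument. The method also applies to type-definable groupoids, and an example shows that the functor from groupoids to covers does not extend to all morphisms.

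\tableofcontents

\section{Introduction}

A cover of a saturated structure $\U$ is obtained by adjoining a sort $S$ in such a way that every automorphism of $\U$ still extends. Hrushovski \cite{Hru} classified internal covers by connected groupoids definable in $\U$. He proposed using simplicial groupoids for 1-analysable covers, in which $S$ is fibred over a definable set $A$ with internal fibres. Haykazyan and Moosa \cite{HM} supplied the missing hypothesis of finite faithfulness, made the classification an equivalence of categories, and treated independent fibres. Wang \cite[Theorem 5.13]{Wang} carried out Hrushovski's proposal: he showed that the categories $\Iso(AC_A)$ of covers and $\Iso(SFCG_A)$ of simplicial groupoids, recalled below, are equivalent. The higher groupoids of Jimenez \cite{Jim} and Kamensky \cite{Kam} address different questions, and we know of no other proof of this theorem.

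Wang builds the cover over all of $A$ at once. This takes an induction on cubical diagrams and two transfinite recursions, which produce commuting systems of inclusions and coherent families of maps. Automorphisms are then lifted by explicit formulas, and each construction is shown to be independent of the choices made.

In this paper, we describe the cover by first-order axioms. They say that $S$ has an \textit{atlas}: a family of bijections from the objects of the groupoid onto finite unions of fibres, subject to one equation. Consistency can be tested in a countable model, where a direct limit along a chain suffices (Lemma \ref{consistent}). The changes of charts between two atlases form a back-and-forth system (Lemma \ref{bf}). These two lemmas replace the coherence constructions. Uniqueness of saturated models then turns isomorphisms of groupoids into isomorphisms of covers. Beyond basic model theory, we use only the standard characterisation of stable embeddedness. No result of \cite{Wang} is assumed, and neither is the internal case of the correspondence.

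Several ingredients are borrowed. An atlas repackages the extended groupoid of \cite{Hru,HM,Wang}. For ordinary groupoids, the axiomatic description of the cover is in \cite[Lemma 3.1]{Hru}, and in terms of torsors in \cite[Section 2]{Kam}. Proposition \ref{groupoid} adapts the binding groupoid construction of \cite{Hru}, and Proposition \ref{unique} starts with the argument of \cite[Lemma 1.3]{Hru}. The formula for the functor on morphisms comes from \cite{HM,Wang}. Combining a limit along a chain with back-and-forth is Fra\"iss\'e's method.

Section 2 gives the definitions, and sections 3 and 4 prove the theorem. Section 5 contains an example about non-invertible morphisms. Finally, section 6 treats type-definable groupoids.

\section{Covers, simplicial groupoids and atlases}

\subsection{Conventions and covers}

Let $\U$ be a saturated model of a complete $L$-theory $T$ with elimination of imaginaries, and let $A$ be a nonempty 0-definable set. The cardinality $\kappa$ of $\U$ is uncountable and exceeds that of all our languages. \textit{Small} means of size less than $\kappa$, and \textit{saturated} means saturated of cardinality $\kappa$. As in \cite{Wang}, we assume that the theories we meet have saturated models. \textit{Definable} allows parameters.

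\begin{fact}[{\cite[Appendix, Lemma 1]{CH}}; see also {\cite[Fact 2.2]{HM}}]\label{se}
Let $M$ be saturated, and let $P$ be a union of 0-definable sets, with the induced structure. Every automorphism of $P$ extends to $M$ if and only if every relation on $P$ that is definable in $M$ is definable with parameters from $P$.
\end{fact}

When these conditions hold, $P$ is \textit{stably embedded}. We also need a standard form of Beth's theorem.

\begin{fact}\label{beth}
Let $M$ be saturated, and let $N$ be a structure whose sorts and basic relations are definable in $M$. A relation $X$ on $N$ that is definable in $M$ and invariant under $\Aut(N)$ is 0-definable in $N$.
\end{fact}

\begin{proof}
Since $N$ is $\kappa$-saturated and of size at most $\kappa$, tuples of the same type in $N$ are conjugate. So the $N$-types realised in $X$ and those realised outside $X$ partition the type space. Both sets of types are closed, by saturation of $M$, hence clopen.
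\end{proof}

\begin{defi}
A \textit{cover} is a saturated expansion $\V=(\U,S,p,\dots)$ of $\U$, with one new sort $S$ and a 0-definable surjection $p:S\to A$, such that $\Aut(\V)\to\Aut(\U)$ is onto. For finite $c\subseteq A$, put $S_c=p^{-1}(c)$, and give $(\U,S_c)$ the structure induced by the $c$-definable sets. The cover is \textit{1-analysable} if each fibre of $p$ is in definable bijection with a definable set of $\U$. The objects of $AC_A$ are the 1-analysable covers satisfying:
\begin{itemize}
\item[(LSE)] Each $(\U,S_c)$ is stably embedded in $\V$, with $c$ named.
\item[(UFG)] For each $n$ there are finitely many 0-definable relations $Q_l(\bar x,\bar y)$ such that, whenever $\bar c$ enumerates an $n$-element set $c\subseteq A$, the $Q_l(\bar x,\bar c)$ generate the language of $(\U,S_c)$ over $L$.
\end{itemize}
A \textit{morphism} $\V\to\V'$ is the theory of a structure $(\V\cup\V',h)$, where $h:S\to S'$ and $p'h=p$, provided that $\V$ and $\V'$ are stably embedded in its saturated model, with no new induced structure. We always represent morphisms by saturated models. They are composed by composing the maps $h$; see \cite[Section 4.1]{HM}.
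\end{defi}

Maps between subsets of the new sorts are tacitly extended by the identity of $\U$. We write $\Gamma=\Aut(\V/\U)$ and $\Gamma'=\Aut(\V'/\U)$. Two observations will be used repeatedly.
\begin{itemize}
\item \textit{Locality.} A permutation of $S$ that agrees on each $S_c$ with some element of $\Gamma$ belongs to $\Gamma$. Indeed, a formula has finitely many variables.
\item \textit{Coding.} By the two facts, a relation on $\U$ that is definable, or 0-definable, in a cover is so in $\U$. By compactness and elimination of imaginaries, a 0-definable family $(X_b)$ of such relations has a 0-definable map sending $b$ to a code for $X_b$ in $\U$. The family indexed by the codes is 0-definable in $\U$.
\end{itemize}

Call a bijection $h:S\to S'$ with $p'h=p$ an \textit{identification} if it matches the 0-definable relations of $\V$ with those of $\V'$. In that case $h\Gamma=\Gamma'h$.

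\begin{lemma}\label{iso}
The isomorphisms $\V\to\V'$ are the morphisms represented by identifications. Two identifications $h,h_1$ represent the same morphism if and only if $h_1\in h\Gamma$.
\end{lemma}

\begin{proof}
If $h$ is an identification, $(\V\cup\V',h)$ is just $\V$, or $\V'$, with a 0-definable copy of its new sort. So $h$ represents a morphism, and $h^{-1}$ its inverse. Conversely, a map $h$ representing an isomorphism is bijective. Automorphisms of $\V$ and of $\V'$ extend to $(\V\cup\V',h)$, so $h$ conjugates $\Aut(\V)$ onto $\Aut(\V')$. By Fact \ref{beth}, it is an identification.

If $h$ and $h_1$ have the same theory, the two saturated structures are isomorphic. After composing with an automorphism, the isomorphism is the identity on $\V'$. It then restricts to some $\gamma\in\Gamma$ with $h_1\gamma=h$. Conversely, such a $\gamma$ gives an isomorphism of the two structures.
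\end{proof}

\subsection{Simplicial groupoids}

We regard the groupoids $\G_n$ and the inclusions $\iota_{n,m}$ of \cite[Definition 4.1]{Wang} as forming one category. Juxtaposition denotes composition of maps, or of sets of maps.

\begin{defi}
An object $\G$ of $SFCG_A$ has, for each $n\geq1$, a set $I_n$ of \textit{objects of degree $n$}. Each $i\in I_n$ comes with an $n$-element set $c(i)\subseteq A$ and a nonempty set $O_i$. Every $n$-element subset of $A$ occurs, and the $O_i$ of a given degree are disjoint. Write $i\leq j$ if $c(i)\subseteq c(j)$. For $i\leq j$, there is a nonempty set $\G(i,j)$ of injections $O_i\to O_j$. In any fixed degrees, these data are 0-definable in $\U$. We require:
\begin{itemize}
\item[(G1)] The $\G(i,j)$ with $i,j\in I_n$ form a groupoid $\G_n$.
\item[(G2)] If $e\in\G(i,j)$ and $e'\in\G(j,k)$, then $\G(j,k)\,e=\G(i,k)=e'\,\G(i,j)$.
\item[(G3)] (Disjoint union.) If $c(i_1),\dots,c(i_s)$ partition $c(j)$ and $e_l\in\G(i_l,j)$, then the images of the $e_l$ partition $O_j$.
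\item[(G4)] (Finite faithfulness.) Each $O_i$ has a \textit{base}: a finite tuple with trivial stabiliser in $\G(i,i)$.
\end{itemize}
A \textit{morphism} $H:\G\to\G'$ consists of nonempty sets $H(i,i')$ of maps $O_i\to O'_{i'}$, for $c(i)=c(i')$. It is 0-definable in each degree, is closed under composition with arrows of $\G_n$ and $\G'_n$, and satisfies
\begin{equation}\label{mor}
\psi\,\G(i,j)=\G'(i',j')\,\varphi\qquad\text{for } i\leq j,\ \varphi\in H(i,i'),\ \psi\in H(j,j').
\end{equation}
Morphisms compose as sets of maps, and the identity consists of the arrows of the $\G_n$. In particular, an isomorphism consists of bijections.
\end{defi}

\begin{rem}
These are Wang's definitions. His condition (A), for maps between two given components, says that $\G(j,j)e=\G(i,j)=e\,\G(i,i)$ for $e\in\G(i,j)$. Applying this to $e'e$ gives (G2). Conversely, (G2) contains his conditions (A) and (B$'$) and the rule $\iota_{n,m}\iota_{k,n}=\iota_{k,m}$. Equation \eqref{mor} is condition (A) for $H$ when $c(i)=c(j)$, and compatibility with the inclusions otherwise.
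\end{rem}

\subsection{Atlases}

\begin{defi}
A \textit{$\G$-atlas} on a set $S$ with a map $p:S\to A$ assigns to each object $i$ a nonempty set $F_i$ of bijections $O_i\to S_{c(i)}$, called \textit{charts}, such that
\begin{equation}\label{atlas}
F_i=g\,\G(i,j)\qquad\text{for all } i\leq j \text{ and } g\in F_j.
\end{equation}
An atlas on a cover is \textit{binding} if it is 0-definable in each degree and each $F_i$ is an orbit $\Gamma f$.
\end{defi}

For $f\in F_i$ and $g\in F_j$, we have $F_j^{-1}f=\G(j,j)g^{-1}f$. So (G2) gives
\begin{equation}\label{lift}
F_j^{-1}f=\G(i,j)\qquad\text{for all } i\leq j \text{ and } f\in F_i.
\end{equation}

\section{Analysable covers and binding atlases}

\subsection{From a 1-analysable cover to a simplicial groupoid}

\begin{prop}\label{groupoid}
Every $\V$ in $AC_A$ has a binding $\G$-atlas, for some $\G$ in $SFCG_A$.
\end{prop}

\begin{proof}
Fix $n$. Each $S_c$ is in definable bijection with a definable set of $\U$, and by (LSE) the parameters can be taken in $\U\cup S_c$. By compactness, there is a 0-definable family of bijections
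\[
f_b:X_b\to S_{c(b)}\qquad(b\in B_n),
\]
where $X_b$ lies in $\U$, the tuple $b$ lies in $\U\cup S_{c(b)}$, and $c(b)$ ranges over all $n$-element subsets of $A$.

Let $i(b)\in\U$ code $c(b)$, $X_b$, and the preimages under $f_b$ of the relations $Q_l(\bar x,\bar y)$ from (UFG). Let $I_n$ be the image of this 0-definable map. For $i=i(b)$, put
\[
c(i)=c(b),\qquad O_i=X_b,\qquad F_i=\{f_{b'}:i(b')=i\}.
\]
If $\gamma\in\Gamma$, then $\gamma f_b=f_{\gamma b}$ and $i(\gamma b)=i(b)$. Conversely, if $i(b')=i(b)$, then $f_{b'}f_b^{-1}$ preserves the $Q_l$. It is therefore an automorphism of $(\U,S_{c(b)})$, and extends to an element of $\Gamma$ by (LSE). Thus each $F_i$ is a $\Gamma$-orbit.

For $i\leq j$, define $\G(i,j)=F_j^{-1}F_i$. By coding, these sets of maps are 0-definable in $\U$. For any $f\in F_i$ and $g\in F_j$,
\[
\G(i,j)=g^{-1}\Gamma f.
\]
This gives (G1), (G2) and \eqref{atlas}. All these maps have image $g^{-1}(S_{c(i)})$, which gives (G3). If $\gamma$ fixes $b$, then $\gamma f_b=f_b$. So the $S$-coordinates of $b$ pull back under $f_b$ to a base, which gives (G4). Finally, replace $O_i$ by $\{i\}\times O_i$ to make the objects disjoint.
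\end{proof}

\subsection{From a simplicial groupoid to a 1-analysable cover}

Fix $\G$ in $SFCG_A$. By compactness, there is $r_n$ such that every object of degree $n$ has a base of length $r_n$. This bound and (G1)--(G3) are first-order, so atlases make sense over any model $M$ of $T$.

The \textit{atlas structure} of an atlas $F$ is $(M,S,p,(R_n)_{n\geq1})$, where, for $i\in I_n$ and tuples $\bar u,\bar x$ of length $r_n+1$,
\[
R_n(i,\bar u,\bar x)\iff f(\bar u)=\bar x\text{ for some } f\in F_i.
\]
A chart in $F_i$ is determined by its values on a base. Hence the graphs of the charts in $F_i$ are exactly the nonempty sets
\begin{equation}\label{chart}
\{(u,x):R_n(i,\bar uu,\bar xx)\},\qquad\bar u\in O_i^{r_n}\text{ a base},\quad\bar x\in S^{r_n}.
\end{equation}
So the atlas is 0-definable in its atlas structure, and each chart onto $S_c$ is definable over $M\cup S_c$. Moreover, the atlas structures are the models of a first-order theory $T_\G$. Besides $T$, its axioms say that the sets \eqref{chart} form an atlas, and that the $R_n$ are the relations associated with this atlas.

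\begin{lemma}\label{consistent}
The theory $T_\G$ is consistent.
\end{lemma}

\begin{proof}
By compactness, we may replace $L$ by a countable sublanguage in which $A$ and $\G$ are defined. Work in a countable model of $T$. Choose objects $j_0\leq j_1\leq\cdots$ such that the sets $c(j_t)$ exhaust $A$, and arrows $e_t\in\G(j_t,j_{t+1})$. Let $S$ be the direct limit of the $O_{j_t}$ along the $e_t$, with canonical injections $g_t:O_{j_t}\to S$. Put
\[
F_i=g_t\,\G(i,j_t)\qquad\text{for any } t \text{ with } i\leq j_t.
\]
By (G2), this does not depend on $t$, and \eqref{atlas} holds. The case $c(i)=c(j)$ of \eqref{atlas} shows that the image of a map in $F_i$ depends only on $c(i)$. Call it $S_{c(i)}$. These sets cover $S$, and by (G3), $S_c$ is the disjoint union of the $S_{\{a\}}$ for $a\in c$. This defines $p:S\to A$, and $F$ is an atlas.
\end{proof}

\begin{lemma}\label{bf}
Let $F,F'$ be $\G$-atlases over $\U$, on sets $S,S'$. Let $\sigma\in\Aut(\U)$, $f\in F_i$ and $f'\in F'_{\sigma i}$. Then $\sigma\cup f'\sigma f^{-1}$ is a partial elementary map between the two atlas structures.
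\end{lemma}

\begin{proof}
Transporting the second structure along $\sigma$ replaces $p'$ by $\sigma^{-1}p'$ and $F'_i$ by $F'_{\sigma i}\sigma$. So we may assume $\sigma=\id$. We show that the maps $f'f^{-1}$, for all $i$ and all $f\in F_i$, $f'\in F'_i$, form a back-and-forth system.

Given $j\geq i$, pick $e\in\G(i,j)$. By \eqref{lift}, there are $g\in F_j$ and $g'\in F'_j$ with $f=ge$ and $f'=g'e$. Then $g'g^{-1}$ extends $f'f^{-1}$, and $j$ can be chosen so that its domain, or its range, contains any given point. Furthermore, for every $k\leq j$,
\[
g'g^{-1}F_k=g'\,\G(k,j)=F'_k.
\]
Since $j$ can be taken above any given $k$, the map $f'f^{-1}$ preserves the $R_n$ and their negations. Taking $k$ of degree $1$ shows that it commutes with the projections to $A$. So we have a back-and-forth system of partial isomorphisms, and its members are elementary.
\end{proof}

\begin{prop}\label{cover}
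Some $\V$ in $AC_A$ has a binding $\G$-atlas.
\end{prop}

\begin{proof}
Let $\V$ be a saturated model of $T_\G$, with atlas $F$, and identify its $L$-part with $\U$. We apply Lemma \ref{bf} with $F'=F$.

\textit{$\V$ is a cover.} Let $X$ be a relation on $\U$ definable in $\V$. Its parameters can be written as $f(\bar u),\bar v$, with $f\in F_i$ and $\bar u,\bar v$ in $\U$. If $\sigma\in\Aut(\U)$ fixes $i,\bar u,\bar v$, then the elementary map $\sigma\cup f\sigma f^{-1}$ fixes these parameters, so $\sigma X=X$. By Fact \ref{beth}, $X$ is definable in $\U$. By Lemma \ref{bf}, every automorphism of $\U$ is elementary in $\V$. So it extends to $\V$, by Fact \ref{se}.

\textit{1-analysability and (LSE).} A chart $f$ onto $S_c$ is a definable bijection with a set in $\U$, which gives 1-analysability. A definable relation on $\U\cup S_c$ pulls back under $f$ to a relation definable in $\U$. As $f$ is definable over $\U\cup S_c$, so is the original relation.

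\textit{The atlas is binding.} The group $\Gamma$ preserves each $F_i$. For $f,f'\in F_i$, the map $f'f^{-1}$ is elementary by Lemma \ref{bf}, and extends to an element of $\Gamma$ by (LSE).

\textit{(UFG).} Let $c=c(i)$ have size $n$, and let $f\in F_i$. Let $N$ be the reduct of $(\U,S_c)$ to $L$, constants for the elements of $c$, and $R_n$. Take $\tau\in\Aut(N)$ and put $\sigma=\tau|_\U$. By \eqref{chart}, $\tau$ carries the graph of $f$ to that of some $f'\in F_{\sigma i}$. So $\tau=\sigma\cup f'\sigma f^{-1}$ is elementary in $\V$. By Fact \ref{beth}, every $c$-definable relation on $\U\cup S_c$ is 0-definable in $N$. The generating relations are thus $R_n$ and the equalities $x=y_l$, for $l\leq n$.
\end{proof}

\subsection{Comparing two covers}

\begin{prop}\label{unique}
Let $F,F'$ be binding $\G$-atlases on covers $\V,\V'$. There is an identification $h:S\to S'$ with $hF_i=F'_i$ for all $i$.
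\end{prop}

\begin{proof}
The atlas structure $\V_0$ of $F$ is a reduct of $\V$, and so is saturated. An automorphism of $\V_0$ over $\U$ preserves each orbit $F_i$, so lies in $\Gamma$ by locality. Since automorphisms of $\U$ extend to $\V$, it follows that $\Aut(\V_0)=\Aut(\V)$. By Fact \ref{beth}, $\V_0$ and $\V$ have the same 0-definable relations. The same holds for $\V'$ and its atlas structure $\V'_0$.

By Lemma \ref{bf}, the saturated structures $\V_0$ and $\V'_0$ are elementarily equivalent, hence isomorphic. After composing with an automorphism of $\V$, the isomorphism is the identity on $\U$. It is the required $h$.
\end{proof}

\section{Functoriality and the equivalence of categories}

Let $\mathcal B$ be the category of triples $(\V,\G,F)$, where $\V$ is in $AC_A$, $\G$ is in $SFCG_A$, and $F$ is a binding $\G$-atlas on $\V$. Its morphisms are all the isomorphisms of the underlying covers. Given two triples and an identification $h:S\to S'$, define, for $c(i)=c(i')$,
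\begin{equation}\label{phi}
\Phi(h)(i,i')=(F'_{i'})^{-1}hF_i=f'^{-1}h\,\Gamma f.
\end{equation}
The second equality holds for any $f\in F_i$ and $f'\in F'_{i'}$, because $\Gamma'h=h\Gamma$.

\begin{prop}\label{ff}
Formula \eqref{phi} defines a fully faithful functor $\Phi:\mathcal B\to\Iso(SFCG_A)$ sending $(\V,\G,F)$ to $\G$.
\end{prop}

\begin{proof}
\textit{It is a functor.} In each degree, $\Phi(h)$ is 0-definable in $\V$, hence in $\U$. By \eqref{atlas}, it is closed under composition with arrows of $\G_n$ and $\G'_n$. For $\varphi=f'^{-1}hf$ and $\psi=g'^{-1}hg$, the two sides of \eqref{mor} are $g'^{-1}h\Gamma f$ and $g'^{-1}\Gamma'hf$, which are equal. So $\Phi(h)$ is a morphism. By \eqref{phi}, it depends only on $h\Gamma$, and $\Phi$ preserves identities and composition. In particular, $\Phi(h)$ is invertible.

\textit{It is faithful.} If $\Phi(h_1)=\Phi(h)$, then $h_1f\in h\Gamma f$ for every chart $f$. By locality, $h^{-1}h_1\in\Gamma$, and Lemma \ref{iso} applies.

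\textit{It is full.} Let $H:\G\to\G'$ be an isomorphism. For $i\leq j$, $\varphi\in H(i,i')$, $\psi\in H(j,j')$ and $g'\in F'_{j'}$, equations \eqref{mor} and \eqref{atlas} give
\[
g'\psi\,\G(i,j)=g'\,\G'(i',j')\,\varphi=F'_{i'}\varphi.
\]
So $E_i=F'_{i'}\varphi$ does not depend on $i'$ or $\varphi$, and $E$ is a $\G$-atlas on $S'$. It is 0-definable and each $E_i$ is a $\Gamma'$-orbit, so it is binding. Proposition \ref{unique} gives an identification $h$ with $hF_i=E_i$ for all $i$. Then
\[
\Phi(h)(i,i')=(F'_{i'})^{-1}F'_{i'}\varphi=\G'(i',i')\,\varphi=H(i,i').\qedhere
\]
\end{proof}

For each $\V$ in $AC_A$, choose a triple $(\V,G(\V),F)$, using Proposition \ref{groupoid}. For each $\G$ in $SFCG_A$, choose a triple $(C(\G),\G,F)$, using Proposition \ref{cover}. On isomorphisms, put $G(h)=\Phi(h)$ and $C(H)=\Phi^{-1}(H)$.

\begin{theo}[Wang]\label{main}
For any such choices, $G:\Iso(AC_A)\to\Iso(SFCG_A)$ and $C:\Iso(SFCG_A)\to\Iso(AC_A)$ are quasi-inverse equivalences of categories.
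\end{theo}

\begin{proof}
Both functors in
\[
\Iso(AC_A)\longleftarrow\mathcal B\overset{\Phi}{\longrightarrow}\Iso(SFCG_A)
\]
are fully faithful: the forgetful functor by definition, and $\Phi$ by Proposition \ref{ff}. Both are surjective on objects, by Propositions \ref{groupoid} and \ref{cover}. So they are equivalences, and our choices define quasi-inverses to them. The functors $G$ and $C$ are the resulting composites.
\end{proof}

\begin{rem}
The functors of \cite{Wang} are among those just defined. There, the cover and the groupoid are related by an extension of $\G$ with new objects $S_c$, which contains the set-theoretic inclusions and induces $\Gamma|_{S_c}$ on each $S_c$. This amounts to a binding atlas, with $F_i$ the set of arrows $O_i\to S_{c(i)}$. His Definition 5.1 of $G(h)$ is \eqref{phi}. His Definition 5.5 represents $C(H)$ by a map whose restriction to each $S_c$ has the form $f'\varphi f^{-1}$, with $\varphi$ in $H$. By locality, any such map represents $\Phi^{-1}(H)$.
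\end{rem}

\section{An example with a non-invertible morphism}

The second part of \cite[Conjecture 5.14]{Wang} predicts that $C$ extends to all morphisms of $SFCG_A$. This can fail, so the restriction to isomorphisms in Theorem \ref{main} is needed.

\begin{prop}
There are $\U$, $A$ and a morphism $\G_1\to\G_2$ in $SFCG_A$ such that $AC_A$ has no morphism $C(\G_1)\to C(\G_2)$.
\end{prop}

\begin{proof}
Let $B$ be a saturated infinite atomic Boolean algebra, $A$ its set of atoms, and $\U=B^{eq}$. View $B$ as an additive group of functions $A\to\mathbb F_2$. Both groupoids have one object over each nonempty finite $c\subseteq A$. In $\G_1$, it is $c\times B$, and the arrows out of it are the maps $(a,b)\mapsto(a,b+t)$, for $t\in B$. In $\G_2$, it is $c\times\mathbb F_2$, and the arrows out of it are the maps $(a,z)\mapsto(a,z+s(a))$, for $s\in\mathbb F_2^c$. Since restriction $B\to\mathbb F_2^c$ is onto, the maps $(a,b)\mapsto(a,b(a)+s(a))$ form a morphism $\G_1\to\G_2$.

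Let $\V_1$ have new sort $A\times B$, with the projection to $A$, equality of second coordinates, and the translation action of $B$. Let $\V_2$ have new sort $A\times\mathbb F_2$, with only the projection to $A$. These are covers, being 0-interpretable in $\U$. Their automorphism groups over $\U$ are $B$ and $\mathbb F_2^A$, so the formulas for the arrows also define binding atlases. By Proposition \ref{unique}, $\V_l\simeq C(\G_l)$ for $l=1,2$.

A morphism $\V_1\to\V_2$ would carry the definable section $A\times\{0\}$ to a section of $A\times\mathbb F_2\to A$, definable in $\V_2$ by stable embeddedness. No such section exists: swapping the two points of a fibre that avoids the parameters is an automorphism of $\V_2$.
\end{proof}

\section{The type-definable case}

Wang also states a version without (UFG) \cite[Theorem 7.12]{Wang}. His Definition 7.1 leaves some room for interpretation, so we spell out the one we use. It imposes the projective limit condition degree by degree: we do not ask that truncated inclusions satisfy (G2).

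\begin{defi}
Let $AC_A^*$ be the category of 1-analysable covers with (LSE). An object $\G$ of $SFCG_A^*$ satisfies (G1)--(G4), but $I_n$ is now a set of small tuples, type-definable over $\emptyset$. A fixed finite \textit{concrete part} of $i$ uniformly defines $c(i)$ and $O_i$, and the $O_i$ need not be disjoint. In fixed degrees, the arrows lie in one 0-definable family of maps, and the relation $e\in\G(i,j)$ is type-definable over $\emptyset$. Morphisms, and binding atlases, are type-definable in the same sense.

We also require a directed family $\Lambda_n$ of finite sets of coordinates of $I_n$, which contain the concrete part and exhaust the coordinates. Call $i|_\lambda$, for $\lambda\in\Lambda_n$, a \textit{truncation} of $i$. Let $\G(\alpha,\beta)$ be the union of the $\G(i,j)$ over all $i,j$ with truncations $\alpha,\beta$. For fixed sets of coordinates, the truncations and the relation $e\in\G(\alpha,\beta)$ must be 0-definable, and each truncation of $\G_n$ must be a groupoid.
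\end{defi}

By type-definability, $\G(i,j)$ is the intersection of the $\G(\alpha,\beta)$ over the truncations $\alpha,\beta$ of $i,j$.

\begin{theo}
The categories $\Iso(AC_A^*)$ and $\Iso(SFCG_A^*)$ are equivalent.
\end{theo}

\begin{proof}
Only the following three steps need to be changed.

\textit{The groupoid of a cover.} In Proposition \ref{groupoid}, let $i(b)$ list codes for $c(b)$, $X_b$ and the preimages of all 0-definable relations. As before, the $F_i$ are $\Gamma$-orbits and (G1)--(G4) hold. Objects, arrows and charts are type-definable by saturation. The truncated objects and arrows are 0-definable, being images of 0-definable sets of parameters $b$ or $(b,b')$.

Let $\Lambda_n$ consist of the finite sets of coordinates that include the concrete part and the code for the relation ``$b\in B_n$ and $f_b(u)=x$''. Consider the group of permutations $\gamma$ of $S_c$ preserving the relations listed in $\lambda\in\Lambda_n$. If $c(b)=c$, then $b$ lies in $\U\cup S_c$, so $\gamma f_b=f_{\gamma b}$. Hence the $f_b$ with a given value of $i(b)|_\lambda$ form one orbit of this group, and the truncation of $\G_n$ is a groupoid.

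\textit{Atlas structures.} Now let $\G$ be any object of $SFCG_A^*$. By saturation, a base for $\G(i,i)$ is a base for $\G(\alpha,\alpha)$ for some truncation $\alpha$ of $i$. By compactness, after passing to a cofinal part of $\Lambda_n$, all truncations of degree $n$ have bases of a fixed length $r_n$.

Given an atlas, put $F_\alpha=f\,\G(\alpha,\alpha)$, where $i$ has truncation $\alpha$ and $f\in F_i$. By \eqref{lift}, this does not depend on $i$ or $f$. Also $F_i$ is the intersection of the $F_\alpha$ over its truncations. The atlas structure now has relations $R_{n,\lambda}$, which record the $F_\alpha$ as $R_n$ recorded the $F_i$. The atlas is type-definable in this structure.

Conversely, suppose the atlas is type-definable over $\emptyset$ in a cover. Then $R_{n,\lambda}(\alpha,\bar u,\bar x)$ and its negation are both type-definable. They say that there exist $i$ with truncation $\alpha$ and $f\in F_i$ such that some, respectively no, $e\in\G(\alpha,\alpha)$ satisfies $fe(\bar u)=\bar x$. So $R_{n,\lambda}$ is 0-definable.

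\textit{The theory $T_\G$.} Besides $T$, its axioms say that the $R_{n,\lambda}$ record sets $F_\alpha$ such that:
\begin{itemize}
\item[(a)] $F_\alpha=f\,\G(\alpha,\alpha)$ for some bijection $f:O_\alpha\to S_{c(\alpha)}$;
\item[(b)] $F_\alpha\subseteq F_{\alpha'}$ whenever $\alpha'$ is a restriction of $\alpha$;
\item[(c)] if $c(\alpha)\subseteq c(\beta)$, then $g^{-1}f\in\G(\alpha,\beta)$ for some $f\in F_\alpha$ and $g\in F_\beta$.
\end{itemize}
Every atlas satisfies (a)--(c). Given finitely many axioms, adjoin the $I_n$ to $\U$ as new sorts, with the concrete parts, the arrows and the truncation maps involved. Take a countable elementary substructure in a countable sublanguage containing these data. The direct limit of Lemma \ref{consistent} gives an atlas over it, and hence a model of the given axioms. So $T_\G$ is consistent.

In a saturated model, define $F_i$ as the intersection of the $F_\alpha$ over the truncations of $i$. For $i\leq j$, saturation together with (b) and (c) gives $f\in F_i$ and $g\in F_j$ with $g^{-1}f\in\G(i,j)$. By (a), $F_i=f\,\G(i,i)$ and $F_j=g\,\G(j,j)$, so \eqref{atlas} follows from (G2). The model is thus an atlas structure.

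The proofs of Lemma \ref{bf} and Propositions \ref{cover} and \ref{unique} now apply as written, omitting (UFG). Indeed, a bijection over $\U$ matches all the $F_i$ exactly when it matches all the $F_\alpha$, and Fact \ref{beth} allows the small tuple $i$ to be named. Section 4 also applies, because $\Phi(h)$ and $E$ are defined by existential quantification over type-definable sets, and so are type-definable.
\end{proof}

\end{document}
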